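\documentclass[aps]{revtex4}

\usepackage{amsmath,amssymb}
\newcommand{\vol}{\mathrm{vol}\,}
\newcommand{\Var}{\mathrm{Var}\,}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact width and extreme-value law of task-completion landscapes on scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the nonlinear task-completion rule of conservative parallel simulation on scale-free configuration-model networks, in the steady state and for system size $N\to\infty$. For every degree exponent $\gamma>2$ and minimum degree $m\ge2$, we prove that the height distribution converges to a law given by one quadrature over the generating function of the degrees. This yields the exact width. For $m\ge3$ we prove that the maximum fluctuation minus $\ln N$ converges to a Gumbel variable of unit scale and explicit location. For $m=2$ the centering by $\ln N$ fails once half of all link ends belong to nodes of degree two. For one network with $\gamma=3$ and $m=3$ the constants have closed forms, and the squared width is $\pi^2/6+8\ln2-12\ln^22$.
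\end{abstract}


\maketitle

{\bf When each processor in a network must wait for its slowest neighbor, the amounts of completed work form a random landscape. Simulations indicate that on scale-free networks this landscape has a finite width and Gumbel-distributed peaks. Here we calculate both from the update rule itself. The hubs hold the system back so strongly that almost every node is idle at any given step. A snapshot of the landscape is then statistically the same as the record of arrival times of a simple spreading process, which can be solved exactly.}

\section{Introduction}

In a conservative parallel discrete-event simulation, a processor may advance only if none of its neighbors is behind it \cite{Lub}. The local simulated times form a growing surface. Its width and its highest peak determine how much data must be stored and how long a global measurement must wait. On a ring the surface roughens \cite{KTNR}, while a few random links are enough to smooth it \cite{Science}.

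Guclu, Korniss and Toroczkai \cite{GKT} studied this surface on scale-free (SF) networks. Their simulations showed a finite width and a maximum that grows as $\ln N$ and follows the Gumbel distribution. They supported these findings by a mean-field treatment of a linearized model. That treatment does not give the constants of the actual rule. For example, it predicts a width that vanishes at large minimum degree, whereas their simulated width tends to one.

In this paper we treat the actual rule on configuration-model (CM) networks, without approximation. We obtain the whole limiting height distribution and the exact width, and we prove the Gumbel law together with its scale and location. We also find a threshold, for minimum degree two, beyond which that law fails.

The solution rests on an identity: on any network, the landscape consists of the arrival times of a spreading process seeded at its own local minima. The seeds depend on the whole network and on its history. On SF networks, however, they are so rare that we can control all possible choices of them at once.

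Section~II recalls two facts about exponential variables. Section~III defines the model, derives the identity and reviews earlier work. Section~IV states and proves the results and evaluates them in examples. Section~V summarizes them and lists what remains open.

\section{Extreme-Value Statistics}

Throughout, $\eta,\eta_1,\eta_2,\dots$ are independent exponential variables of unit mean. If $n/N\to\rho>0$, then
\begin{equation}
\Pr\Big(\max_{i\le n}\eta_i\le\ln N+x\Big)=\Big(1-\frac{e^{-x}}{N}\Big)^n\to\exp(-\rho e^{-x}).
\label{iid}
\end{equation}
This is the Gumbel law with unit scale and location $\ln\rho$ \cite{Gumbel}. For sums, Markov's inequality gives
\begin{equation}
\Pr(\eta_1+\dots+\eta_n>x)\le(1-\theta)^{-n}e^{-\theta x},\qquad 0<\theta<1 .
\label{sum}
\end{equation}
The heights in our landscape are dependent, so Eq.~(\ref{iid}) does not apply to them directly. We will show that the highest peaks come from a set of nodes whose remaining heights are exactly independent, and we will compute the size of this set.

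\section{Task-Completion Networks}

\subsection{The Model and Its Representation as a Spreading Process}

Node $i$ of a connected network has height $\tau_i(t)$ after $t$ parallel steps, and $\tau_i(0)=0$. Let $\mu_i(t)$ be the smallest height among $i$ and its neighbors. The rule is
\begin{equation}
\tau_i(t+1)=\tau_i(t)+\eta_i(t)\,{\bf 1}\{\tau_i(t)=\mu_i(t)\},
\label{rule}
\end{equation}
with independent unit-mean exponential increments. For $t\ge1$ there are almost surely no ties, so the updating nodes are the strict local minima. The observables are
\begin{equation}
w^2=\frac1N\sum_i(\tau_i-\bar\tau)^2,\qquad \Delta_{\max}=\tau_{\max}-\bar\tau,
\end{equation}
where $\bar\tau$ is the mean height. We sample the steady state by choosing $t$ uniformly from $\{1,\dots,t_{\max}\}$, independently of the noise. Here $t_{\max}\ge N^2$ is arbitrary and may depend on the network. In particular, our results cover long-time averages in which $t_{\max}\to\infty$ before $N\to\infty$.

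The successive heights of a node form a Poisson process of unit rate. We draw these independent processes in advance and call them \emph{clocks}, which ring in a \emph{virtual time} $s$. Let $R_i(s)$ be the first ring of clock $i$ strictly after $s$. Then Eq.~(\ref{rule}) becomes
\begin{equation}
\tau_i(t+1)=R_i\big(\mu_i(t)\big).
\label{rec}
\end{equation}
This is clear if $i$ updates. If it does not, then by induction clock $i$ has no ring between $\mu_i(t-1)$ and $\tau_i(t)$. Since $\mu_i(t-1)\le\mu_i(t)<\tau_i(t)$, Eq.~(\ref{rec}) holds again. It follows by induction that every $\tau_i(t)$ is a stopping time for the clocks.

Now fix $t$ and drop it from the notation. A node that is not a local minimum keeps its height, so Eq.~(\ref{rec}) gives
\begin{equation}
\tau_i=R_i\Big(\min_{j\sim i}\tau_j\Big)\qquad\text{unless $i$ is a local minimum.}
\label{spread}
\end{equation}
To read this as a spreading process, let $U(s)=\{i:\tau_i>s\}$. Split $U(s)$ into its \emph{interior} $I(s)$, the nodes whose neighbors all lie in $U(s)$, and its \emph{boundary} $B(s)$. These sets are determined by the rings up to time $s$, and they evolve as follows:
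\begin{itemize}
\item a boundary node leaves $U$ at its next ring, hence at unit rate;
\item a node leaves $U$ directly from the interior if and only if it is a local minimum.
\end{itemize}
By the strong Markov property, the rings after any stopping time are independent of the past. We use this repeatedly.

\subsection{Previous Work: Fluctuations on Random Networks}

For the rule (\ref{rule}), Refs.~\cite{Science,GK,ZS} study small-world networks and Refs.~\cite{TKNG,GKT} study SF networks, by simulation and coarse-graining. Rigorous large-$N$ descriptions are available for mean-field variants in which the neighbors are redrawn at every update \cite{GMP,GSS,Stolyar}. The linearized model has the Gaussian free field as its steady state. For that field, Hartung, Klippel and M\"onch obtained the Gumbel law on random regular graphs \cite{HKM}. We know of no earlier calculation of the limiting height distribution, or proof of the Gumbel law, for the nonlinear rule on a fixed SF network.

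Several of our tools are borrowed. Inverting $t\mapsto\tau_i(t)$ turns Eq.~(\ref{rec}) into ballistic deposition. Sepp\"al\"ainen noted that the footprint of a ballistic deposit spreads like a first-passage cluster \cite{Sepp}. Braun showed that deposition on a star with $k$ leaves has speed asymptotic to $\ln k/\ln\ln k$ \cite{Braun}, and Lemma~2 below uses that mechanism. The expansion estimates in Lemma~1 follow standard counting arguments \cite{Boll,GMS,BKW}.

Our limiting equations have the edge-based form known from epidemic theory \cite{Volz,MSV}, and the exploration in Lemma~4 adapts that of Janson and Luczak \cite{JL}. Limit theorems for epidemic curves \cite{JLW,BHK} and flooding times \cite{ADL} on the CM choose the initial seeds independently of the links. Here the seeds are produced by the dynamics on those same links, so those theorems do not apply.

\section{Scale-Free Task-Completion Networks}

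Let the degrees $k_1,\dots,k_N$ be independent with distribution $P(k)$, where $P(k)=0$ for $k<m$ and
\begin{equation}
c_1k^{-\gamma}\le P(k)\le c_2k^{-\gamma}\quad(k\ge m),\qquad m\ge2,\quad\gamma>2,
\end{equation}
for some $c_1,c_2>0$. No cutoff is imposed. The $M=\sum_ik_i$ stubs are paired uniformly at random, after adding one stub to the last node if $M$ is odd. Self-loops and multiple links do not affect Eq.~(\ref{rule}), so keeping them gives the same dynamics as erasing them, which is done in Ref.~\cite{GKT}. For $m=2$ a few nodes may lie outside the largest component. The observables then refer to that component, and the other nodes are counted as never leaving $U$.

Let $G_0(q)=\sum_kP(k)q^k$ and $G_1(q)=G_0'(q)/\av k$. Since $m\ge2$, we have $G_1(q)<q$ on $(0,1)$. Define the decreasing function
\begin{equation}
T(q)=\int_q^{1/2}\frac{dy}{y-G_1(y)},
\label{T}
\end{equation}
and the random variable
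\begin{equation}
Z=T(V),\qquad\text{where }\Pr(V\le q)=G_0(q).
\label{Z}
\end{equation}
Below, $\eta$ is independent of $Z$. Probabilities refer to the network, the noise and the step $t$ together, unless stated otherwise.

\medskip\noindent{\bf Theorem 1 (heights and width).} {\it Let $m\ge2$. As $N\to\infty$, in probability,
\begin{equation}
\frac1N\#\{i:\tau_i-\bar\tau\le x\}\to\Pr\big(Z-\av Z+\eta-1\le x\big)
\label{profile}
\end{equation}
for every $x$, and
\begin{equation}
w^2\to1+\Var Z .
\label{width}
\end{equation}
The steady-state average $\av{w^2}$ on a single network realization has the same limit in probability.}

\medskip\noindent{\bf Theorem 2 (extremes).} {\it If $m\ge3$, then for every $x$
\begin{equation}
\Pr\big(\Delta_{\max}\le\ln N+c_*+x\big)\to e^{-e^{-x}},\qquad c_*=\ln\big\langle e^{Z-\av Z}\big\rangle-1 .
\label{gumbel}
\end{equation}
If $m=2$ and $p\equiv2P(2)/\av k\ge1/2$, then $\Delta_{\max}-\ln N\to+\infty$ in probability.}

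\medskip
In the proofs, ``whp'' means with probability tending to one, and $c,C$ are positive constants that do not depend on $N$. For a set $S$ of nodes, $\vol S$ is the sum of its degrees and $\partial S$ is the number of links leaving it. We condition on the degrees and use their standard properties. The fraction of nodes of degree $k$ tends to $P(k)$, and $M/N\to\av k$. Any $o(N)$ nodes have volume $o(N)$. For some $a>0$, whp $N^a\le k_{\max}\le N^{1-3a}$.

\subsection{Expansion Properties of the Network}

\noindent{\bf Lemma 1.} {\it The following hold whp.

(i) One component $\mathcal C$ contains all but $o(N)$ nodes. Every $S\subset\mathcal C$ with $v=\min\{\vol S,\vol(\mathcal C\setminus S)\}>0$ satisfies $\partial S\ge cv/\ln(eM/v)$. For $m\ge3$ the network is connected and $\partial S\ge cv$.

(ii) Let $m\ge3$ and $\delta>0$. There is $\epsilon>0$ such that $\partial S\ge(1-\delta)|S|$ whenever $\vol S\le\epsilon M$.

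(iii) Let $m\ge3$. There are sequences $1\le X_N\le N^{1-c}$ and $D_N=o(\ln N)$ with two properties. The nodes on cycles of length at most four, including loops and double links, have volume at most $X_N$. Every ball of radius $D_N$ has more than $X_N\ln\ln N$ nodes.}

\medskip\noindent{\it Proof.} A given set of an even number $f$ of stubs is paired entirely within itself with probability
\begin{equation}
\binom{M/2}{f/2}\Big/\binom Mf\le\binom Mf^{-1/2}.
\label{closed}
\end{equation}
Deleting from $S$ the stubs of the links that leave it produces such a set.

(i) First let $m\ge3$, and write $H(x)=-x\ln x-(1-x)\ln(1-x)$. A set of volume $v=xM\le M/2$ has at most $v/3$ nodes, and $N\le M/3$. So there are at most $e^{MH(x)/3}$ such sets. There are at most $e^{vH(\beta)}$ ways to delete up to $\beta v$ stubs, where $\beta<1/2$. We use Eq.~(\ref{closed}) with
\[
\binom Mf\ge\frac{e^{MH(f/M)}}{\sqrt{8f}},\qquad H\big((1-\beta)x\big)\ge(1-\beta)H(x),\qquad MH(x)\ge v\ln\frac1x\ge v\ln2 .
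\]
For small fixed $\beta$, the expected number of sets of volume $v$ with $\partial S\le\beta v$ is then at most
\[
(8v)^{1/4}\exp\Big\{-MH(x)\Big[\frac{1-\beta}2-\frac13-\frac{H(\beta)}{\ln2}\Big]\Big\}\le(8v)^{1/4}(v/M)^{v/12}.
\]
The sum over $v\le M/2$ tends to zero, which proves the claim for $m\ge3$.

Now let $m=2$. The expected number of nodes on cycles of length $\ell$ made of degree-two nodes is at most $[p+o(1)]^\ell$, with $p<1$. These cycles therefore hold a number of nodes that is bounded in probability. Discard them and contract the other degree-two nodes. The resulting \emph{kernel} is a CM of minimum degree three, so the bound just proved applies to it. Given the kernel and the number $n$ of contracted nodes, their numbers on the $E$ kernel links form a uniformly random composition of $n$. Hence $r$ given kernel links carry at least $\ell$ nodes with probability at most
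\[
\binom{\ell+r-1}{r-1}\Big(\frac n{n+E-1}\Big)^\ell\le C^re^{-c\ell}.
\]
There are at most $(eM/r)^r$ choices of the links. So whp, for every $r$, any $r$ kernel links carry at most $Cr\ln(eM/r)$ nodes.

Of $S$ and $\mathcal C\setminus S$, let $S'$ be one that has at most half of the kernel volume. Its kernel nodes have volume at most $\partial S/\beta$. Each degree-two node of $S'$ lies on a kernel link that either ends at one of these nodes or contains one of the $\partial S$ links. There are at most $(1+1/\beta)\partial S$ such kernel links. Thus $v\le\vol S'\le C\,\partial S\ln(eM/\partial S)$, and inverting this inequality gives (i).

(ii) Suppose $S$ has $n$ nodes and volume $v\ge3n$, and $\partial S<(1-\delta)n$. Then $f=v-\partial S$ satisfies $f/2-n\ge\delta v/6$. There are at most $(eM/n)^n\le(M/v)^ne^v$ choices of $S$ and $2^v$ choices of the stubs. The probability (\ref{closed}) is at most $(v/M)^{f/2}$. The expected number of such sets is therefore at most $\sum_{v\le\epsilon M}v\,[2e(v/M)^{\delta/6}]^v$, which tends to zero for small $\epsilon$.

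(iii) For $\gamma>3$ the expected number of cycles of length at most four is bounded. The expected number through nodes of degree above $K$ is $O(\sum_{k_i>K}k_i^2/M)$, which is small for large $K$. The volume in question is thus bounded in probability. We may take $X_N=\ln\ln N$ and, by connectivity, $D_N=\lceil(\ln\ln N)^2\rceil$.

For $\gamma\le3$, put $K_2=N^{a/2}$ and $K_1=K_2^{(\gamma-2)/2}$. The nodes of degree above $K$ have volume $O(NK^{2-\gamma})$ in probability. A node of degree at most $K_1$ therefore has a neighbor of degree above $K_2$ with probability $O(K_1K_2^{2-\gamma})$. Otherwise, exposing its stubs and those of its neighbors takes at most $2K_1K_2$ pairings. A short cycle through it requires one of these to hit a node already seen, which has probability $O(K_1^2K_2^2k_{\max}/M)=O(N^{-a})$. All these bounds save a power of $N$. Markov's inequality then allows $X_N=N^{1-c}$ for some $c>0$.

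It remains to bound the radius at which a ball exceeds $N^{1-c/2}$ nodes. Explore the ball generation by generation while it is below that size, and let $z_r$ be its number of free stubs at radius $r$. By (i) the volume grows geometrically, and $z_r\ge\ln^2N$ for $r\ge C\ln\ln N$. Fix $K\ge2$. Since $\av{k^2}=\infty$, we can choose $K'$ with $\sum_{k\le K'}k(k-1)P(k)\ge8K\av k$.

The next generation makes at least $z_r/2$ pairings. Each finds a new node of degree $k\le K'$ with conditional probability at least $kP(k)/(2\av k)$. At most $z_r$ of the new stubs are used up in the same generation. So, given $z_r\ge\ln^2N$, Chernoff's bound yields $z_{r+1}\ge Kz_r$ except with probability $\exp(-c_K\ln^2N)$. A union bound over centers and generations shows that the required radius is at most $C\ln\ln N+\ln M/\ln K$. As $K$ is arbitrary, it is $o(\ln N)$. \hfill$\square$

\subsection{Density of Local Minima and Moment Bounds}

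\noindent{\bf Lemma 2.} {\it Whp the network is such that the steady-state mean number of local minima is at most $CN\ln\ln N/\ln N$.}

\medskip\noindent{\it Proof.} Let $o$ be a node of maximum degree. Its first $\lceil N^a\rceil$ stubs reach distinct other nodes, except with probability $O(N^{2a}k_{\max}/M)\to0$. In particular, whp $o\in\mathcal C$. Let $n$ be the largest integer with $e\,n!\le N^a$, so that $n\ge c\ln N/\ln\ln N$. In any unit interval, some neighbor of $o$ rings at least $n$ times with probability at least $1-1/e$.

Starting from $\tau_o(t)$, wait until some neighbor $j$ has rung $n$ times. The mean wait is at most $2$. By Eq.~(\ref{rec}), $\tau_j(t+n)$ is no later than the end of this wait, and $\tau_o(t+n+1)$ is no later than the next ring of $o$. Hence $\av{\tau_o(t)}\le3\lceil t/(n+1)\rceil$.

Equation~(\ref{rec}) also gives $\tau_i\le R_i(\tau_j)$ for any two neighbors. Following a path from $o$, we get $\av{\tau_i(t)}\le\av{\tau_o(t)}+N$ for every $i\in\mathcal C$. By Eq.~(\ref{rule}), the probability that $i$ is a local minimum at step $t$ equals $\av{\tau_i(t+1)-\tau_i(t)}$. Its average over $1\le t\le t_{\max}$ is at most $\av{\tau_i(t_{\max}+1)}/t_{\max}\le C/n$. \hfill$\square$

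\medskip\noindent{\bf Lemma 3.} {\it Let $\tau_c$ be the first virtual time at which half of the volume of $\mathcal C$ has left $U$. On a network satisfying Lemma 1(i), for every $t\ge1$,}
\begin{equation}
\Big\langle\frac1N\sum_{i\in\mathcal C}(\tau_i-\tau_c)^4\Big\rangle\le C,\qquad\av{\tau_{\max}-\tau_{\min}}\le C\ln^2N .
\label{moments}
\end{equation}

\noindent{\it Proof.} Let $v(s)$ be the smaller of the volumes of $\mathcal C\cap U(s)$ and $\mathcal C\setminus U(s)$. Divide $[\tau_{\min},\tau_{\max})$ into phases. For $j\ge1$, phase $-j$ (before $\tau_c$) and phase $j$ (after $\tau_c$) are the periods in which $v(s)/\vol\mathcal C$ lies between $2^{-j-1}$ and $2^{-j}$. In these phases $\vol B\ge\partial U\ge c2^{-j}M/j$.

The part of $B$ that does not ring in the next unit of time has mean volume $\vol B/e$. So with probability at least $1-2/e$, half of the volume of $B$ leaves $U$ in that time. After $Cj$ such successes the phase is over. Its duration is thus dominated by a sum of $Cj$ geometric variables and has $L^4$ norm at most $Cj$.

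Assign each node with $\tau_i<\tau_c$ to the phase just after $\tau_i$, and each node with $\tau_i>\tau_c$ to the phase just before $\tau_i$. Phase $\pm j$ receives at most $2^{-j}M$ nodes. Their distance from $\tau_c$ is at most the total duration of $j$ phases, which has $L^4$ norm at most $Cj^2$. The first bound follows from $\sum_j2^{-j}j^8<\infty$. The second follows by adding the durations of all $O(\ln N)$ phases. \hfill$\square$

\subsection{Height Distribution and Width}

Let $Mq_N(s)^2$ be the number of stubs on links with both ends in $U(s)$, and let $y_N(s)=|U(s)|/N$. The next lemma closes the equations for these two quantities.

\medskip\noindent{\bf Lemma 4.} {\it In probability, uniformly in $s$,}
\begin{equation}
\frac{|I(s)|}N-G_0(q_N)\to0,\qquad\frac{\vol I(s)}M-q_NG_1(q_N)\to0 .
\label{closure}
\end{equation}

\noindent{\it Proof.} For $s<\tau_{\min}$ the claim is trivial. Shift the origin of virtual time to $\tau_{\min}$. Given the network and $t$, this is a stopping time. The shifted clocks are therefore unit Poisson processes \emph{independent of the network}, and we condition on them.

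Call $(i,s)$ a \emph{candidate} if $s=0$ or if $s\le\ln^3N$ is a ring of clock $i$. Whp there are at most $3N\ln^3N$ candidates. A \emph{list} is a set of at most $n_*=N/\sqrt{\ln N}$ candidates. The number of lists is at most
\begin{equation}
\big(3eN\ln^3N/n_*\big)^{n_*}=\exp\Big[O\Big(\frac{N\ln\ln N}{\sqrt{\ln N}}\Big)\Big]=e^{o(N)} .
\label{lists}
\end{equation}
Each list defines a spreading process on any network. A node leaves $U$ at the earliest of its listed times and its first ring after a neighbor has left. By Lemmas~2 and~3, whp the local minima and their heights form a list. By Eq.~(\ref{spread}), the process of this list is the true $U(s)$. It is therefore enough to show, for any $\delta>0$ and any \emph{fixed} list, that the differences in Eq.~(\ref{closure}) exceed $\delta$ at some time with probability at most $e^{-c(\delta)N}$.

For a fixed list we generate the network along with the process. Give the stubs independent uniform marks in $[0,1]$. When a node leaves $U$, take its free stubs in turn and pair each with the other free stub of highest mark. If the process stops early, complete the pairing in the same way, taking stubs in a fixed order. Let $\lambda_n$ be the mark of the $n$th partner, with $\lambda_0=1$.

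The choice of the stub to be paired uses only the list, the clocks and the links already found. Given this history and $\lambda_n$, the marks of the free stubs are independent and uniform on $[0,\lambda_n]$. So every partner is uniformly chosen, the network has the correct law, and
\begin{equation}
-\ln\lambda_n=\sum_{j=1}^n\frac{\eta_j}{M-2j+1}
\end{equation}
with independent exponentials $\eta_j$. Fix $\delta'>0$. For $1-2n/M\ge\delta'^2/4$ the weights are $O(1/M)$, and Chernoff's bound applies. For larger $n$ we use monotonicity. We find that $|\lambda_n-\sqrt{1-2n/M}|\le\delta'$ for all $n$, except with probability $e^{-cN}$.

Once all stubs outside $U(s)$ have been paired, $1-2n/M=q_N(s)^2$, and $I(s)$ is the set of nodes with no paired stub. An unlisted node can have its first stub paired only as a partner. Hence, apart from the listed nodes, which have volume $o(N)$, the set $I(s)$ consists of the nodes whose marks all lie below $\lambda_n$.

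A node of degree $k$ has all marks below $\lambda$ with probability $\lambda^k$, independently of other nodes. Apply the Dvoretzky--Kiefer--Wolfowitz inequality to the nodes of each degree $k\le K$, with $K$ so large that the remaining volume is negligible. Except with probability $e^{-cN}$, and for all $\lambda$ at once, the number and volume of such nodes are within $\delta'N$ of $NG_0(\lambda)$ and $M\lambda G_1(\lambda)$. Since $G_0$ and $G_1$ are uniformly continuous on $[0,1]$, a small enough $\delta'$ gives the claim. \hfill$\square$

\medskip\noindent{\it Proof of Theorem 1.} Condition on the network and on $t$. When a node leaves $U$, the count $Mq_N^2$ drops by twice the number of links joining it to $U$. Boundary nodes leave at unit rate, and they own $Mq_N^2-\vol I$ of the counted stubs. They therefore give $Mq_N^2$ the drift $-2(Mq_N^2-\vol I)$, up to twice the number of self-loops. That number has mean $O(k_{\max})=o(N)$. Likewise, they give $|U|$ the drift $-(|U|-|I|)$.

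Each node leaves only once, so the two associated martingales have quadratic variation at most $4\sum_ik_i^2\le4k_{\max}M=o(N^2)$. By Doob's inequality they are $o(N)$ uniformly in time. The remaining jumps come from local minima, and their total size is $o(N)$ by Lemma~2. Inserting Eq.~(\ref{closure}), we obtain
\begin{align}
q_N(s_2)^2-q_N(s_1)^2&=-2\int_{s_1}^{s_2}q_N\,[q_N-G_1(q_N)]\,ds+(1+s_2-s_1)\,o(1),\label{qN}\\
y_N(s_2)-y_N(s_1)&=-\int_{s_1}^{s_2}[y_N-G_0(q_N)]\,ds+(1+s_2-s_1)\,o(1).\label{yN}
\end{align}
Here $o(1)$ tends to zero in probability, uniformly over all real $s_1<s_2$. Before $\tau_{\min}$ we have $q_N=y_N=1$.

Let $\sigma$ be the first time at which $q_N\le1/2$. By Eqs.~(\ref{qN}) and (\ref{yN}), the monotone functions $q_N(\sigma+s)$ and $y_N(\sigma+s)$ are asymptotically equicontinuous. Any limit point $(q,y)$ solves these equations without error terms and has $q(0)=1/2$. Thus
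\begin{equation}
\frac{dq}{ds}=G_1(q)-q\quad(\text{while }q>0),\qquad\frac{dy}{ds}=G_0(q)-y .
\label{ode}
\end{equation}
The first equation gives $T(q(s))=s$ while $0<q<1$. Since $T(0^+)=\infty$, $q$ never reaches zero. If $T(1^-)$ is finite, monotonicity forces $q=1$ for $s\le T(1^-)$. So $q$ is unique, and $G_0(q(s))=\Pr(Z>s)$. The second equation has exactly one solution that is bounded on the whole line, namely $y(s)=\int_0^\infty e^{-r}\Pr(Z>s-r)\,dr$. We conclude that, in probability,
\begin{equation}
\frac{|U(\sigma+s)|}N\to\Pr(Z+\eta>s),\qquad\frac{|I(\sigma+s)|}N\to\Pr(Z>s).
\label{limits}
\end{equation}

By Eqs.~(\ref{limits}) and (\ref{moments}), most heights lie within a bounded distance of both $\sigma$ and $\tau_c$. So $\sigma-\tau_c$ is bounded in probability, and so is the empirical fourth moment of $\tau_i-\sigma$. The first two moments therefore converge:
\begin{equation}
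\bar\tau-\sigma\to\av Z+1,\qquad w^2\to\Var(Z+\eta)=1+\Var Z .
\label{mean}
\end{equation}
Together with Eq.~(\ref{limits}), this proves Eqs.~(\ref{profile}) and (\ref{width}). Finally, Eq.~(\ref{moments}) bounds $\av{w^4}$ on every network satisfying Lemma~1(i). Thus $w^2$ is uniformly integrable on these networks, and $\av{w^2}$ converges as well. \hfill$\square$

\subsection{Maximum Fluctuations}

Theorem 1 says nothing about the last $o(N)$ nodes, and these decide the maximum. We need to show that the interior $I(s)$ empties strictly faster than $e^{-s}$. For $m=3$, Lemma~1(ii) applied to $|I|$ gives only the rate $1-\delta$. We gain the missing amount by giving more weight to the deeper nodes.

\medskip\noindent{\bf Lemma 5.} {\it Let $m\ge3$ and $h=33/32$, and let the network satisfy Lemma 1 with $\delta=1/34$. Let $s_1$ be a stopping time with $\vol I(s_1)\le\epsilon M$. Given the past at $s_1$,}
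\begin{equation}
\av{|I(s_1+r)|}\le4|I(s_1)|e^{-hr}+CX_N,\qquad r\ge0.
\label{decay}
\end{equation}

\noindent{\it Proof.} For $i\in I$, let $b_i$ be the number of links from $i$ to $B$. Split $I$ into $I_0$, $I_1$ and $I_2$ according to whether $b_i=0$, $b_i=1$ or $b_i\ge2$. Let $n_0,n_1,n_2$ be their sizes, and let $e_{jk}$ be the number of links between $I_j$ and $I_k$. Define
\begin{equation}
\Phi=|I|+|I_0\cup I_1|+2|I_0|=4n_0+2n_1+n_2 .
\end{equation}
Each of the three sets in $\Phi$ can only shrink when $U$ loses a node. We may therefore ignore the removal of local minima in bounding the decay from below.

When a boundary node rings, all its neighbors in $I$ leave $I$. Suppose first that there are no cycles of length at most four, so that the boundary nodes counted below are distinct. Then:
\begin{itemize}
\item a node $i\in I$ leaves $I$ at rate at least $b_i$;
\item a node $i\in I_1$ leaves $I_0\cup I_1$ at rate at least $1+\sum_{j\sim i,\,j\in I}\min(b_j,2)$;
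\item a node $i\in I_0$ leaves $I_0$ at rate at least $\sum_{j\sim i}\min(b_j,2)$.
\end{itemize}
In general, we drop the terms in which $i$ or $j$ lies on a short cycle, at a total cost of at most $CX_N$. Hence $\Phi$ decreases at a mean rate of at least $\partial I+n_1+\Sigma-CX_N$, where
\[
\Sigma=2e_{01}+4e_{02}+2e_{11}+2e_{12}.
\]

Lemma~1(ii), applied to $I_0$ and to $I_0\cup I_1$, gives
\[
e_{01}+e_{02}\ge(1-\delta)n_0,\qquad n_1+e_{02}+e_{12}\ge(1-\delta)(n_0+n_1).
\]
It follows that $\Sigma\ge4n_0-4\delta|I|$. Each node of $I_1$ has at least two stubs on links inside $I$, so also $\Sigma\ge e_{01}+2e_{11}+e_{12}\ge2n_1$. We combine these two bounds with weights $7/8$ and $1/8$. We also combine $\partial I\ge(1-\delta)|I|$ and $\partial I\ge n_1+2n_2$ with weights $3/4$ and $1/4$. The result is
\begin{equation}
\partial I+n_1+\Sigma\ge\frac{17}4n_0+\frac94n_1+\frac54n_2-\frac{17}4\delta|I|=\Phi+\frac{|I|}8\ge h\Phi .
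\end{equation}
Thus $d\av\Phi/dr\le-h\av\Phi+CX_N$. Since $|I|\le\Phi\le4|I|$, Eq.~(\ref{decay}) follows. \hfill$\square$

\medskip\noindent{\it Proof of Theorem 2.} Fix $x$ and a large $s_0$. Put $s_1=\sigma+s_0$ and $\ell=\ln N+x-s_0$, so that $s_1+\ell=\sigma+\ln N+x$. Given the past at $s_1$, the variables $\tau_i-s_1$ with $i\in B(s_1)$ are independent unit exponentials. By Eq.~(\ref{limits}),
\[
\frac{|B(s_1)|}N\to\Pr(Z\le s_0<Z+\eta)=e^{-s_0}\av{e^Z{\bf 1}\{Z\le s_0\}} .
\]
Equation~(\ref{iid}) then gives, for every $m\ge2$,
\begin{equation}
\Pr\Big(\max_{i\in B(s_1)}\tau_i\le\sigma+\ln N+x\Big)\to\exp\big[-e^{-x}\av{e^Z{\bf 1}\{Z\le s_0\}}\big].
\label{Bmax}
\end{equation}

For $m=2$ we have $G_1(q)=pq+O(q^2)$ and $G_0(q)\sim P(2)q^2$ as $q\to0$. Equations~(\ref{T}) and (\ref{Z}) then give
\begin{equation}
\Pr(Z>s)\sim Ce^{-2(1-p)s}\qquad(s\to\infty).
\label{tail}
\end{equation}
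If $p\ge1/2$, then $\av{e^Z}=\infty$, and the right side of Eq.~(\ref{Bmax}) tends to zero as $s_0\to\infty$. With Eq.~(\ref{mean}), this proves the statement for $m=2$.

Now let $m\ge3$. Then $G_1(q)\le q^2$ and $G_0(q)\le q^3$, so $\Pr(Z>s)=O(e^{-3s})$ and $\av{e^Z}<\infty$. For large $s_0$, Lemma~5 applies whp at $s_1$. It remains to show that the nodes of $I(s_1)$ are unlikely to exceed $s_1+\ell$. Let node $i$ leave the interior at time $s_1+r_i$, and set $r_*=h^{-1}\ln(N/X_N)$, which is less than $\ell$ for large $N$.

Consider first the nodes with $r_i\le r_*$. After leaving the interior, a node stays in $U$ for at most a fresh exponential time. The expected number of these nodes above $s_1+\ell$ is therefore at most
\begin{align}
e^{-\ell}\sum_{i\in I(s_1)}\av{e^{r_i}{\bf 1}\{r_i\le r_*\}}
&\le e^{-\ell}\Big[|I(s_1)|+\int_0^{r_*}e^r\av{|I(s_1+r)|}\,dr\Big]\nonumber\\
&\le Ce^{s_0-x}\Big[\frac{|I(s_1)|}N+\Big(\frac{X_N}N\Big)^{1-1/h}\Big].
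\label{early}
\end{align}
As $N\to\infty$ this tends to $Ce^{s_0-x}\Pr(Z>s_0)$, where $C$ does not depend on $s_0$. This limit vanishes as $s_0\to\infty$.

The other nodes form $I(s_1+r_*)$. By Eq.~(\ref{decay}), whp there are at most $X_N\ln\ln N$ of them. By Lemma~1(iii), each is then within distance $D_N+1$ of a node that has already left $U$. Following such a path ring by ring, we bound $\tau_i-s_1-r_*$ by a sum of at most $D_N+1$ independent exponentials. The time available is
\[
\ell-r_*=\ln X_N+(1-1/h)\ln(N/X_N)+O(1)\ge\ln X_N+c\ln N .
\]
By Eq.~(\ref{sum}), the probability that any of these nodes exceeds $s_1+\ell$ is at most
\[
X_N^{1-\theta}\,(\ln\ln N)\,(1-\theta)^{-D_N-1}N^{-c\theta}+o(1).
\]
This tends to zero for fixed $\theta$ close enough to one, because $D_N=o(\ln N)$.

Letting $N\to\infty$ and then $s_0\to\infty$ in Eq.~(\ref{Bmax}), we obtain
\[
\Pr(\tau_{\max}\le\sigma+\ln N+x)\to\exp\big(-e^{-x}\av{e^Z}\big).
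\]
Since $\bar\tau-\sigma\to\av Z+1$, this is Eq.~(\ref{gumbel}). \hfill$\square$

\subsection{Explicit Results}

{\it A closed form with $\gamma=3$ and $m=3$.} These are the parameters of the CM distributions simulated in Ref.~\cite{GKT}. One degree distribution with these parameters is
\begin{equation}
P(k)=\frac4{k(k-1)(k-2)},\qquad k\ge3 .
\end{equation}
Here $\av k=4$ and $G_1(q)=q+(1-q)\ln(1-q)$. Put $L=-\ln(1-V)$. Equation~(\ref{T}) gives $Z=-\ln L$, up to an additive constant that drops out of both theorems. Since $V$ has density $4G_1$, the density of $L$ is $4[e^{-L}-(1+L)e^{-2L}]$. Hence
\begin{equation}
\av{L^z}=\Gamma(1+z)\big[4-(3+z)2^{-z}\big].
\end{equation}
Two derivatives of the logarithm at $z=0$ give $\av Z=\gamma_E+1-3\ln2$, where $\gamma_E$ is Euler's constant, and $\Var Z=\pi^2/6+8\ln2-12\ln^22-1$. The limit $z\to-1$ gives $\av{e^Z}=4\ln2-2$. Therefore
\begin{align}
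w^2&\to\frac{\pi^2}6+8\ln2-12\ln^22\approx1.4247,\\
c_*&=\ln(4\ln2-2)+3\ln2-\gamma_E-2\approx-0.7558 .
\end{align}
The linearized mean-field formula $(\gamma-1)/(m\gamma)$ of Ref.~\cite{GKT} gives $2/9$ for these parameters.

{\it Large minimum degree.} Equation~(\ref{width}) shows that the limiting $w^2$ always exceeds one. For $m\ge3$ we have $y-G_1(y)\ge y-y^{m-1}$. So the increments of $T(q)$ are at most those of $(m-2)^{-1}\ln(q^{2-m}-1)$ in absolute value. Write $V=e^{-\eta'/k}$, with $\eta'$ a unit exponential and $k$ drawn independently from $P(k)$. Then
\begin{equation}
\Var Z\le\frac{\Var\ln(e^\zeta-1)}{(m-2)^2},\qquad\zeta=\frac{(m-2)\eta'}k .
\end{equation}
Since $0\le\ln(e^\zeta-1)-\ln\zeta\le\zeta\le\eta'$, the numerator is bounded in $m$ for the pure power law $P(k)\propto k^{-\gamma}$ at fixed $\gamma$. The limiting $w^2$ is thus $1+O(m^{-2})$. This accounts for the intrinsic unit width seen in Ref.~\cite{GKT}. It also shows that the correction is smaller than the $1/m$ of the linearized theory.

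{\it Minimum degree two.} By Eq.~(\ref{tail}), the upper tail of the limiting height distribution has exponential rate $\min\{1,2(1-p)\}$. For the pure power law, $1/p=\sum_{k\ge2}(2/k)^{\gamma-1}$. This sum decreases with $\gamma$, from about $2.58$ at $\gamma=3$ to about $1.62$ at $\gamma=4$. There is thus a critical exponent between $3$ and $4$. Above it the tail is heavier than that of the noise, and $\Delta_{\max}-\ln N$ diverges. This is consistent with the observation in Ref.~\cite{GKT} that the $m=2$ maxima separate from the others as $\gamma$ rises to $4$.

\section{Summary and Conclusions}

We have solved the steady state of the nonlinear task-completion rule on scale-free CM networks as $N\to\infty$. The height of a typical node is the sum of a unit exponential variable and an independent variable $Z$, which is determined by the degree distribution through Eqs.~(\ref{T}) and (\ref{Z}). The variance of $Z$ fixes the width. For $m\ge3$, its exponential moment fixes the location of the Gumbel law, and both the scale of that law and the coefficient of $\ln N$ are exactly one. For these networks, the numerical findings of Ref.~\cite{GKT} on the finite width and the Gumbel extremes thus become theorems with explicit constants.

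Some questions remain open. For $m=2$ and $p<1/2$, Eq.~(\ref{Bmax}) bounds the maximum from below by the Gumbel law (\ref{gumbel}), but we have not proved the matching upper bound. For $p\ge1/2$ we have not determined the growth rate of the maximum. We have not treated Barab\'asi--Albert networks, since Lemma~4 relies on the uniform pairing of stubs. Finally, we have not obtained rates of convergence. Our bound on the density of local minima decays only as $\ln\ln N/\ln N$, so finite-size corrections may be appreciable at the sizes that can be simulated.

\end{document}
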